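\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\up}{\upsilon}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfj}{\mathbf j}
\newcommand{\bfo}{\mathbf 0}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ugl}{U_\up(\mathfrak{gl}_{m|n})}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diag}{diag}

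\begin{document}

\title[The regular representation of $\Ugl$ by a rank count]
{The regular representation of $\Ugl$\\ by a rank count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Zhou realised the regular representation of $\Ugl$ on a space of formal
power series. We give a short, self-contained proof of their theorem. Both sides
are filtered modules over a Laurent polynomial ring. One induction on an integer
shows that the natural map is onto in each degree, and a count of generators then
forces it to be injective. The proof needs no explicit multiplication formulas,
no partial order on matrices, no monomial basis and no quantum PBW theorem.
\end{abstract}

\maketitle

\section{Introduction}

The realisation of quantum $\mathfrak{gl}_n$ by Beilinson, Lusztig and MacPherson
(BLM) \cite{BLM} equips it with a basis $\{A(\bfj)\}$, where $A$ is a matrix with
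zero diagonal and $\bfj$ is an integer vector. Du and Gu \cite{DG} obtained such a
basis for $U=\Ugl$ from quantum Schur superalgebras. Du and Zhou \cite{DZ} then
found a construction without Schur superalgebras. They let $U$ act on formal power
series by quantum differential operators, and proved that the span $\cU(m|n)$ of
certain series $A(\bfj)$ is the regular representation \cite[Thm~5.3]{DZ}. Their
method has since been carried over to the queer supergroup \cite{DLZ}.

The proof in \cite{DZ} follows the plan of \cite{BLM,DG}. One computes the action
of the generators on every $A(\bfj)$, and finds the leading terms of the action of
divided powers with respect to the BLM order. One then builds monomials from reduced
words and proves that they are triangularly related to the $A(\bfj)$. Injectivity
requires, in addition, that these monomials span $U$. This is left implicit in
\cite{DZ} and rests on the PBW theorem for $U$ (see \cite{Z,DW}). How much of this
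is necessary? We will see that all of these steps can be dispensed with.

Our starting point is that the action of $U$ preserves the column sums of the
matrices indexing monomials. This makes $\cU(m|n)$ a free module over a Laurent
polynomial ring $R$, and the map $f\colon U\to\cU(m|n)$ becomes $R$-linear. We
filter $U$ by word length and $\cU(m|n)$ by $\sum|i-j|a_{i,j}$. The $d$th piece of
$\cU(m|n)$ is free of some finite rank $p(d)$. The $d$th piece of $U$ is generated
by $p(d)$ elements, as one sees by setting $\up=1$ in the Serre relations
(Lemma~\ref{count}). An induction on $\sum(i-j)^2a_{i,j}$, applying one generator
at a time, shows that $f$ maps the piece of $U$ onto the piece of $\cU(m|n)$
(Lemma~\ref{onto}). A surjection $R^{p(d)}\to R^{p(d)}$ is bijective, and the
theorem follows (Theorem~\ref{main}). The precise signs and powers of $\up$ in the
action on the $A(\bfj)$ are never needed.

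The theorem and the modules are those of \cite{DZ}; only the proof is new. Moving
an entry by one row modulo smaller terms is an idea of BLM, and a similar quadratic
weight on matrices occurs in their theory (see \cite[\S3]{BLM} and
\cite[Ch.~13]{DDPW}). The weight $|i-j|$ is the usual height of a root, used for
instance in \cite[\S3]{DLZ}. The column operators are the Cartan part of the second
action in quantum Howe duality. Comparing dimensions at $\up=1$ is a standard device
(cf.\ \cite{L}). The Lie-theoretic fact inside Lemma~\ref{count} is part of the
Serre presentation of $\mathfrak{sl}_{m|n}$ \cite{FLV,S}, and we reprove it. The
only result we quote is the existence of the comultiplication of $U$, which is
needed to define the module in the first place.

\section{The quantum supergroup $\Ugl$ and its word filtration}

Fix $m,n\geq0$ with $N=m+n>0$. Put $\widehat i=0$ for $1\le i\le m$ and
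$\widehat i=1$ for $m<i\le N$. We work over $\Bbbk=\Q(\up)$ and write
$\up_i=\up^{(-1)^{\widehat i}}$ and $[a]=(\up^a-\up^{-a})/(\up-\up^{-1})$ for
$a\in\Z$. The bracket $[x,y]$ is the supercommutator, and $\bfe_1,\dots,\bfe_N$ are
the unit vectors of $\Z^N$.

\begin{definition}[\cite{Z}]
The superalgebra $U=\Ugl$ has generators $K_i^{\pm1}$ $(1\le i\le N)$ and $E_h,F_h$
$(1\le h<N)$, of which only $E_m,F_m$ are odd. With
$\widetilde K_h=K_hK_{h+1}^{-1}$, the relations are
\begin{enumerate}
\item[(QG1)] the $K_i$ commute and $K_iK_i^{-1}=K_i^{-1}K_i=1$;
\item[(QG2)] $K_iE_h=\up_i^{\delta_{i,h}-\delta_{i,h+1}}E_hK_i$ and
$K_iF_h=\up_i^{\delta_{i,h+1}-\delta_{i,h}}F_hK_i$;
\item[(QG3)] $[E_g,F_h]=\delta_{g,h}(\widetilde K_h-\widetilde K_h^{-1})/(\up_h-\up_h^{-1})$;
\end{enumerate}
together with the following, for $Y=E$ and for $Y=F$:
\begin{enumerate}
\item[(QG4)] $Y_gY_h=Y_hY_g$ if $|g-h|>1$;
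\item[(QG5)] $Y_h^2Y_g-[2]Y_hY_gY_h+Y_gY_h^2=0$ if $|g-h|=1$ and $h\ne m$;
\item[(QG6)] $b^2=0$ and $[b,\,abc-\up\, acb-\up^{-1}bca+cba]=0$, where
$(a,b,c)=(Y_{m-1},Y_m,Y_{m+1})$.
\end{enumerate}
A relation is imposed only when the generators in it exist.
\end{definition}

By \cite[Section~II]{Z}, $U$ is a Hopf superalgebra with $\Delta(K_i)=K_i\otimes K_i$ and
\begin{equation}\label{delta}
\Delta(E_h)=E_h\otimes\widetilde K_h+1\otimes E_h,\qquad
\Delta(F_h)=F_h\otimes1+\widetilde K_h^{-1}\otimes F_h.
\end{equation}

Let $M(m|n)$ be the set of $N\times N$ matrices $A=(a_{i,j})$ over $\N$ such that
$a_{i,j}\le1$ whenever $\widehat i\ne\widehat j$. Let $M(m|n)^\mp$ be the subset of
those with zero diagonal. Set
\[
\ell(A)=\sum_{i,j}|i-j|\,a_{i,j},\qquad
p(d)=\#\{A\in M(m|n)^\mp\mid \ell(A)\le d\}<\infty .
\]

Let $R=\Bbbk[T_1^{\pm1},\dots,T_N^{\pm1}]$ act on $U$ by $T_i\cdot u=uK_i$. Let
$U_d$ be the $R$-submodule generated by the words of length at most $d$ in the
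$E_h$ and $F_h$. By (QG2), $U=\bigcup_dU_d$. Clearly $E_hU_d$ and $F_hU_d$ lie in
$U_{d+1}$.

\begin{lemma}\label{count}
The $R$-module $U_d$ can be generated by $p(d)$ elements.
\end{lemma}

\begin{proof}
By (QG2) and (QG3), $U_d$ is generated by products of a word in the $F_h$ and a word
in the $E_h$, of total length at most $d$. Let $P=\bigoplus_kP_k$ be the graded
algebra with generators $Y_h$ of degree one and relations (QG4)--(QG6). Then $U_d$
needs at most $\sum_{k+l\le d}\dim P_k\dim P_l$ generators. A matrix in $M(m|n)^\mp$
is determined by its lower and upper triangular parts, which can be chosen
independently. So it suffices to prove
\begin{equation}\label{bound}
\dim P_k\le\#\{A\in M(m|n)^\mp\mid A\text{ is upper triangular, }\ell(A)=k\}.
\end{equation}
The relations of degree $k$ are spanned by the rows of a finite matrix over
$\Z[\up^{\pm1}]$, whose rank cannot increase when we put $\up=1$. Hence we may
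replace $P$ by the $\Q$-superalgebra $\overline P$ with generators $y_h$ and the
relations at $\up=1$. In $\overline P$ we have $[y_g,y_h]=0$ for $|g-h|\ne1$, and
\begin{equation}\label{serre}
[y_h,[y_h,y_{h\pm1}]]=0,\qquad [y_h,[y_{h-1},[y_h,y_{h+1}]]]=0
\end{equation}
whenever these make sense. Indeed, for $h=m$ both follow from (QG6). For $h\neq m$
the first is (QG5). For the second, $\theta=\ad y_h$ is then an even derivation with
$\theta^2y_{h\pm1}=0$, so
\[
\theta[y_{h-1},\theta y_{h+1}]=[\theta y_{h-1},\theta y_{h+1}]
=\tfrac12\theta^2[y_{h-1},y_{h+1}]=0 .
\]

For $1\le i<j\le N$ put $y_{i,j}=[y_i,[y_{i+1},\dots,y_{j-1}]\dots]$. This element
has degree $j-i$ and is odd exactly when $\widehat i\ne\widehat j$. As nonadjacent
generators commute, the Jacobi identity gives $y_{i,j}=[y_{i,k},y_{k,j}]$ for
$i<k<j$. Thus $[y_h,y_{i,j}]$ is $y_{i-1,j}$ for $h=i-1$, is $\pm y_{i,j+1}$ for
$h=j$, and is zero for $h<i-1$ or $h>j$. It is also zero for $i\le h<j$. In that
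case $y_{i,j}$ is an iterated bracket of generators $y_g$ with $|g-h|>1$ and one of
\[
y_h,\qquad [y_{h-1},y_h],\qquad [y_h,y_{h+1}],\qquad [y_{h-1},[y_h,y_{h+1}]],
\]
and $\ad y_h$ kills all of these by \eqref{serre}.

The span of the $y_{i,j}$ is therefore stable under every $\ad y_h$, hence closed
under brackets, and it generates $\overline P$. Straightening with
$xy=\pm yx+[x,y]$, and with $x^2=\frac12[x,x]$ for odd $x$, shows that
$\overline P$ is spanned by the products $\prod_{i<j}y_{i,j}^{a_{i,j}}$, taken in a
fixed order, in which odd factors have exponent at most one. Such a product has
degree $\ell(A)$, and \eqref{bound} follows.
\end{proof}

\section{The polynomial supermodule $\cS^{m|n}$}

We recall the modules of \cite[\S3]{DZ}, which are of $q$-oscillator type
(cf.\ \cite{H,FSV}), and verify the relations for completeness.

Fix $1\le j\le N$ and put $\ep_i=(-1)^{\widehat i+\widehat j}$. Let $\cS_j$ have
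basis $X^{(\bfa)}$, where $\bfa\in\N^N$ satisfies $a_i\le1$ whenever $\ep_i=-1$.
For all other $\bfa\in\Z^N$ put $X^{(\bfa)}=0$. The parity of $X^{(\bfa)}$ is
$\sum_{\ep_i=-1}a_i$. In the notation of \cite{DZ}, $\cS_j$ is $\cS_{0|1}$ for
$j\le m$ and $\cS_{1|0}$ for $j>m$. Define operators on the basis by
\[
x_iX^{(\bfa)}=[a_i+1]X^{(\bfa+\bfe_i)},\qquad
\partial_iX^{(\bfa)}=X^{(\bfa-\bfe_i)},\qquad
K_iX^{(\bfa)}=\up_i^{a_i}X^{(\bfa)}.
\]

\begin{lemma}\label{column}
With $E_h=x_h\partial_{h+1}$ and $F_h=x_{h+1}\partial_h$, the space $\cS_j$ is a
$U$-supermodule.
\end{lemma}

\begin{proof}
Operators with different indices commute, and for a single index we have:
\begin{enumerate}
\item[(a)] $x_i\partial_i$ and $\partial_ix_i$ act on $X^{(\bfa)}$ by $[a_i]$ and
$[1+\ep_ia_i]$;
\item[(b)] if $\ep_i=-1$, then $x_i^2=\partial_i^2=0$;
\item[(c)] if $\ep_i=1$, then $y^2z-[2]yzy+zy^2=0$ for $\{y,z\}=\{x_i,\partial_i\}$,
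because $[k+1]+[k-1]=[2][k]$.
\end{enumerate}
The parities, (QG1), (QG2), (QG4), and (QG3) for $g\neq h$ are immediate. Put
$\eta=\ep_h\ep_{h+1}$, which is $-1$ exactly when $h=m$. By (a) and the identity
$[s][1+t]-[t][1+s]=[s-t]$, the operator $[E_h,F_h]$ acts on $X^{(\bfa)}$ by
\[
[a_h][1+\ep_{h+1}a_{h+1}]-\eta[a_{h+1}][1+\ep_ha_h]=[a_h-\eta a_{h+1}].
\]
Since $\widetilde K_h$ acts by $\up_h^{a_h-\eta a_{h+1}}$, this proves (QG3).

In (QG5), $Y_h$ and $Y_g$ share one index, and $\ep_h=\ep_{h+1}$. If this sign is
$1$, apply (c) at the shared index. If it is $-1$, every term vanishes by (b) at the
other index of $Y_h$.

Exactly one of $\ep_m,\ep_{m+1}$ is $-1$, so $b^2=0$ in (QG6). Using $b^2=0$ and
$ac=ca$, the bracket in (QG6) becomes
\[
babc+cbab+(abcb-[2]\,bacb+bcba),
\]
which is symmetric in $a$ and $c$. So we may assume that the index shared by $b$ and
$c$ has sign $-1$. Then $bab=0$ by (b), and the sum in parentheses vanishes by (c)
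at the index shared by $a$ and $b$.
\end{proof}

Through $\Delta$ and the usual sign rule,
$\cS^{m|n}=\cS_1\otimes\dots\otimes\cS_N$ is a $U$-supermodule. For an integer
matrix $A$ with columns $\mathbf c_1,\dots,\mathbf c_N$, put
$X^{[A]}=X^{(\mathbf c_1)}\otimes\dots\otimes X^{(\mathbf c_N)}$. These elements
form a basis as $A$ runs over $M(m|n)$, and are zero for other $A$. Write
$\ro_i(A)$ and $\co_i(A)$ for the $i$th row sum and column sum. Let
$D_{h,k}=E_{h,k}-E_{h+1,k}$ be a difference of matrix units, so that adding
$D_{h,k}$ moves one unit up by a row in column $k$. For $A\in M(m|n)$,
\eqref{delta} gives $K_iX^{[A]}=\up_i^{\ro_i(A)}X^{[A]}$ and
\begin{equation}\label{action}
\begin{aligned}
E_hX^{[A]}&=\sum_{k=1}^N\pm\Big(\prod_{j>k}\kappa_j\Big)[a_{h,k}+1]\,X^{[A+D_{h,k}]},\\
F_hX^{[A]}&=\sum_{k=1}^N\pm\Big(\prod_{j<k}\kappa_j^{-1}\Big)[a_{h+1,k}+1]\,X^{[A-D_{h,k}]},
\end{aligned}
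\end{equation}
where $\kappa_j=\up_h^{a_{h,j}}\up_{h+1}^{-a_{h+1,j}}$. The signs come from the
parities of the first $k-1$ tensor factors. All we need about them is that they do
not depend on the diagonal of $A$.

\section{The power series module $\cU(m|n)$ over $R$}

The action of $U$ preserves all column sums, and only finitely many $X^{[A]}$ have
given column sums. The action therefore extends termwise to
$\widetilde\cS^{m|n}=\prod_{A\in M(m|n)}\Bbbk X^{[A]}$. For the same reason,
\[
T_jX^{[A]}=\up_j^{\co_j(A)}X^{[A]}
\]
defines an action of $R$ on $\widetilde\cS^{m|n}$ which \emph{commutes with that
of $U$}.

Write $A+\la$ for $A+\diag(\la)$. As in \cite[\S4]{DZ}, let $\cU(m|n)$ be the
$\Bbbk$-span of the series
\[
A(\bfj)=\sum_{\la\in\N^N}\up_1^{\la_1j_1}\cdots\up_N^{\la_Nj_N}X^{[A+\la]}
\qquad(A\in M(m|n)^\mp,\ \bfj\in\Z^N).
\]
For any integer matrix $C$, let $C^\circ$ be $C$ with its diagonal replaced by
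zeros, and put
\[
\br C=\begin{cases}C^\circ(\bfo),&\text{if }C^\circ\in M(m|n)^\mp;\\
0,&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{shape}
The space $\cU(m|n)$ is a free $R$-module with basis
$\{\br A\mid A\in M(m|n)^\mp\}$, and the $A(\bfj)$ form a $\Bbbk$-basis of it. For
$A\in M(m|n)^\mp$ we have $K_i\br A=\up_i^{\ro_i(A)-\co_i(A)}T_i\br A$ and
\begin{equation}\label{EF}
E_h\br A=\sum_{k=1}^Nr_k\br{A+D_{h,k}},\qquad
F_h\br A=\sum_{k=1}^Ns_k\br{A-D_{h,k}}
\end{equation}
for some $r_k,s_k\in R$, where $r_k$ is a unit for $k\ne h$ and $s_k$ is a unit for
$k\ne h+1$.
\end{lemma}

\begin{proof}
The series $T_1^{j_1}\cdots T_N^{j_N}\br A$ is a nonzero scalar multiple of
$A(\bfj)$. Hence $\cU(m|n)=\sum_AR\br A$, and $R\br A$ consists of the series
\[
\sum_{\mu\in\N^N}\varphi(\up^{\mu_1},\dots,\up^{\mu_N})X^{[A+\mu]}
\]
with $\varphi$ a Laurent polynomial over $\Bbbk$. Nonzero monomials $\varphi$ give
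unit multiples of $\br A$. A Laurent polynomial which vanishes on a product of
infinite sets is zero, and distinct $A$ involve disjoint sets of basis vectors. This
proves the two assertions on bases. The formula for $K_i$ is clear.

Now sum the $k$th term of \eqref{action} for $E_hX^{[A+\la]}$ over $\la\in\N^N$. If
$B=(A+D_{h,k})^\circ$ is not in $M(m|n)^\mp$, the sum is zero and we take $r_k=1$.
Otherwise
\[
A+\la+D_{h,k}=B+\mu,\qquad \mu=\la+\delta_{k,h}\bfe_h-\delta_{k,h+1}\bfe_{h+1}.
\]
The coefficient of $X^{[B+\mu]}$ is a nonzero monomial in the $\up^{\mu_i}$ if
$k\ne h$, and is such a monomial times $[\mu_h]$ if $k=h$. Every $\mu\in\N^N$ occurs
exactly once, except that those with $\mu_h=0$ are missed when $k=h$. For these the
factor $[\mu_h]$ vanishes anyway. So the sum is $r_k\br B$ with $r_k$ as claimed.
The same argument applies to $F_h$, with the roles of $h$ and $h+1$ exchanged.
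\end{proof}

Thus $\cU(m|n)$ is a $U$-submodule of $\widetilde\cS^{m|n}$. It is a supermodule when
$R\br A$ is given the parity $\sum_{\widehat i\ne\widehat j}a_{i,j}$, since adding
$\pm D_{h,k}$ changes this parity exactly when $h=m$. Put
\[
\cU_d=\bigoplus_{A\in M(m|n)^\mp,\ \ell(A)\le d}R\br A,
\]
a free $R$-module of rank $p(d)$. Adding $D_{h,k}$ raises $\ell$ by one if $k>h$ and
lowers it by one if $k\le h$. By \eqref{EF}, $E_h\cU_d$ and $F_h\cU_d$ lie in
$\cU_{d+1}$.

\section{The main result}

Let $O$ be the zero matrix, and consider the even homomorphism of $U$-supermodules
\[
f\colon U\longrightarrow\cU(m|n),\qquad u\longmapsto u\br O=u.O(\bfo).
\]
Since $K_i\br O=T_i\br O$, we have $f(uK_i)=uT_i\br O=T_if(u)$. So $f$ is
$R$-linear, and it maps $U_d$ into $\cU_d$.

\begin{lemma}\label{onto}
We have $f(U_d)=\cU_d$ for every $d\geq 0$.
\end{lemma}

\begin{proof}
For an integer matrix $C$ put $\|C\|=\sum_{i,j}(i-j)^2c_{i,j}$. Like $\ell(C)$ and
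$\br C$, this ignores the diagonal, and
\begin{equation}\label{norm}
\|C+D_{h,i}\|=\|C\|+2(i-h)-1 .
\end{equation}
We show by induction on $\|A\|$ that $\br A\in f(U_{\ell(A)})$ for all
$A\in M(m|n)^\mp$. This is clear for $A=O$. Let $A\ne O$ and $d=\ell(A)$.

Suppose that $a_{h,k}>0$ for some $h<k$, and choose such a pair with $h$ maximal.
Then row $h+1$ of $A$ vanishes from the diagonal rightwards. Hence
$B=(A-D_{h,k})^\circ$ lies in $M(m|n)^\mp$. Also $\ell(B)=d-1$ and $\|B\|<\|A\|$. By
induction $\br B\in f(U_{d-1})$, so
\[
E_h\br B=\sum_ir_i\br{B+D_{h,i}}\in f(U_d).
\]
The terms with $i>k$ are zero, because $b_{h+1,i}=0$. For $i<k$, \eqref{norm} gives
$\|B+D_{h,i}\|=\|A\|-2(k-i)$, while $\ell(B+D_{h,i})\le d$. These terms lie in
$f(U_d)$ by induction. The remaining term is $r_k\br A$, and $r_k$ is a unit since
$k\ne h$. Hence $\br A\in f(U_d)$.

Otherwise $a_{h+1,k}>0$ for some $k\le h$, and we choose such a pair with $h$
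minimal. Now row $h$ of $A$ vanishes from the diagonal leftwards. So
$B=(A+D_{h,k})^\circ$ lies in $M(m|n)^\mp$, with $\ell(B)=d-1$ and $\|B\|<\|A\|$.
As before, $F_h\br B=\sum_is_i\br{B-D_{h,i}}$ lies in $f(U_d)$. The terms with $i<k$
are zero, those with $i>k$ lie in $f(U_d)$ by \eqref{norm} and induction, and $s_k$
is a unit since $k\ne h+1$. Again $\br A\in f(U_d)$.
\end{proof}

\begin{theorem}[{Du--Zhou \cite[Thm~5.3]{DZ}}]\label{main}
For all $m,n\ge0$ with $m+n>0$, the series $O(\bfo)$ generates the
$\Ugl$-supermodule $\cU(m|n)$, and $u\mapsto u.O(\bfo)$ is an isomorphism of
supermodules from $\Ugl$ onto $\cU(m|n)$.
\end{theorem}

\begin{proof}
Lemmas \ref{count}, \ref{onto} and \ref{shape} provide surjections of $R$-modules
\[
R^{p(d)}\longrightarrow U_d\stackrel{f}{\longrightarrow}\cU_d\cong R^{p(d)} .
\]
The composite is a square matrix with a right inverse over the commutative ring $R$,
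so it is invertible. Hence $f\colon U_d\to\cU_d$ is bijective. Taking the union over
$d$ proves the theorem.
\end{proof}

Transporting the basis of $\cU(m|n)$ along $f$ recovers the BLM basis, as in
\cite[Cor.~5.4]{DZ}.

\begin{corollary}
The elements $f^{-1}(A(\bfj))$, for $A\in M(m|n)^\mp$ and $\bfj\in\Z^N$, form a
basis of $\Ugl$. The generators $E_h$, $F_h$ and $K_i$ correspond to
$E_{h,h+1}(\bfo)$, $E_{h+1,h}(\bfo)$ and $O(\bfe_i)$. Left multiplication by them in
this basis is given by their action on the series $A(\bfj)$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Lemma~\ref{shape}. The images of the generators are
read off from their action on the $X^{[A]}$ with $A$ diagonal.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} also shows that $U_d$ is free of rank $p(d)$ over
$\Bbbk[K_1^{\pm1},\dots,K_N^{\pm1}]$. So the numerical content of the PBW theorem
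for $U$ is a consequence of the argument. Evaluating the coefficients $r_k,s_k$ in
\eqref{EF} gives the explicit formulas of \cite[Thm~4.1]{DZ}, which we have not
needed.
\end{remark}

\begin{thebibliography}{DDPW}

\bibitem[BLM]{BLM} A. A. Beilinson, G. Lusztig and R. MacPherson,
\emph{A geometric setting for the quantum deformation of $GL_n$},
Duke Math. J. \textbf{61} (1990), 655--677.

\bibitem[DDPW]{DDPW} B. Deng, J. Du, B. Parshall and J. Wang,
\emph{Finite dimensional algebras and quantum groups},
Math. Surveys Monogr. 150, Amer. Math. Soc., 2008.

\bibitem[DW]{DW} D. De Wit,
\emph{A PBW commutator lemma for $U_q[gl(m|n)]$}, arXiv:math/0207206.

\bibitem[DG]{DG} J. Du and H. Gu,
\emph{A realization of the quantum supergroup $\mathbf U(\mathfrak{gl}_{m|n})$},
J. Algebra \textbf{404} (2014), 60--99.

\bibitem[DLZ]{DLZ} J. Du, Y. Lin and Z. Zhou,
\emph{Quantum queer supergroups via $\up$-differential operators},
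arXiv:2010.16002.

\bibitem[DZ]{DZ} J. Du and Z. Zhou,
\emph{The regular representation of $U_\up(\mathfrak{gl}_{m|n})$},
Proc. Amer. Math. Soc. \textbf{148} (2020), 111--124.
Statement numbers refer to arXiv:1905.01828.

\bibitem[FLV]{FLV} R. Floreanini, D. A. Leites and L. Vinet,
\emph{On the defining relations of quantum superalgebras},
Lett. Math. Phys. \textbf{23} (1991), 127--131.

\bibitem[FSV]{FSV} R. Floreanini, V. P. Spiridonov and L. Vinet,
\emph{$q$-Oscillator realizations of the quantum superalgebras $sl_q(m,n)$ and
$osp_q(m,2n)$}, Comm. Math. Phys. \textbf{137} (1991), 149--160.

\bibitem[H]{H} T. Hayashi,
\emph{$q$-Analogues of Clifford and Weyl algebras---spinor and oscillator
representations of quantum enveloping algebras},
Comm. Math. Phys. \textbf{127} (1990), 129--144.

\bibitem[L]{L} G. Lusztig,
\emph{Quantum deformations of certain simple modules over enveloping algebras},
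Adv. Math. \textbf{70} (1988), 237--249.

\bibitem[S]{S} M. Scheunert,
\emph{Serre-type relations for special linear Lie superalgebras},
Lett. Math. Phys. \textbf{24} (1992), 173--181.

\bibitem[Z]{Z} R. B. Zhang,
\emph{Finite dimensional irreducible representations of the quantum supergroup
$U_q(gl(m/n))$}, J. Math. Phys. \textbf{34} (1993), 1236--1254.

\end{thebibliography}

\end{document}
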